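\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pa}{par}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ql}{Q^{\mathrm{lg}}}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde{\lambda}}
\newcommand{\bla}{\bar{\lambda}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\ve}{\varepsilon}

\title[Rigidity and socles of Weyl modules]{Rigidity and socles of Weyl modules for current Lie algebras of arbitrary type}
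\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the rigid Weyl modules for the current Lie algebra of an arbitrary simple Lie algebra, extending a theorem of Kodera and Naoi for type $ADE$.
For this we prove that every Weyl module of type $BCFG$ embeds in a Weyl module of the unfolded type $ADE$ with the same Loewy length.
We also find all simple modules occurring in the socle, and we determine the whole socle apart from finitely many highest weights for each choice of the coefficients at the short simple roots.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which Weyl modules for the current Lie algebra $\g[z]$ of a complex simple Lie algebra $\g$ are rigid, and describes their Loewy lengths and socles.

Weyl modules go back to Chari and Pressley \cite{CP}.
The graded version $W(\la)$, attached to a dominant integral weight $\la$, is the one studied by Chari and Loktev \cite{CL}.
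It has a level one Demazure module $D(\la)$ as a quotient, and $W(\la)=D(\la)$ in type $ADE$ by \cite{CL} and by Fourier and Littelmann \cite{FL}.
From this Kodera and Naoi \cite{KN} deduced that a Weyl module of type $ADE$ has a simple socle and is \emph{rigid}, meaning that its radical series and socle series agree.
They also computed its Loewy length and gave one example of type $C_2$ which is not rigid.

In type $BCFG$, Naoi \cite{N} proved that $W(\la)$ has a filtration by level one Demazure modules.
The multiplicities in this filtration are now known explicitly through work of Biswal, Chari, Shereen and Wand \cite{BCSW} and of Biswal and Kus \cite{BK}.
They do not decide rigidity, because the socle of a factor need not lift to the socle of $W(\la)$.
For instance, we shall see that $W(3\varpi_1)$ of type $C_2$ has two factors and a simple socle.
To our knowledge, the rigid Weyl modules of these types have not been classified before.

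Our first main result is this classification.
We number the nodes as in Bourbaki and write $\la=\sum_i a_i\varpi_i$.
In type $C_n$ we regard $\la$ as the partition with parts $\la_i=a_i+\dots+a_n$ and put $|\la|=\sum_i\la_i$.

\begin{thm}[Theorem~\ref{thm:rigid}]\label{thm:A}
The Weyl module $W(\la)$ is rigid exactly in the following cases.
\[
\begin{array}{l|l}
ADE & \text{all }\la\\
B_n\ (n\ge3) & a_n\le1,\ \text{ or }\ a_n=2\text{ and }\sum_{i<n}ia_i\equiv n \bmod 2\\
C_n\ (n\ge2) & 2t\le\la_n\le\la_1\le2t+2\text{ for an integer }t,\ \text{ or }\ |\la|\le n+1\\
F_4 & (a_3,a_4)\in\{(0,0),(1,0),(0,1),(2,0),(0,2)\}\\
G_2 & a_1\le1
\end{array}
\]
Equivalently, $W(\la)$ is rigid if and only if it has the same Loewy length as $D(\la)$, or $\g$ is of type $C_n$ and $|\la|\le n+1$.
\end{thm}

The proof rests on our second main result.
A Lie algebra $\g$ of type $B_n$, $C_n$, $F_4$, $G_2$ is the fixed point subalgebra of a diagram automorphism of a Lie algebra $\tg$ of type $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$ respectively.
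Let $\tla=\sum_i a_i\tilde\varpi_i$ be the lift of $\la$ defined in Subsection~\ref{ss:unfold}, and let $\tla_{\min}$ be the least dominant weight of $\tg$ below it.

\begin{thm}[Theorem~\ref{thm:embed} and Proposition~\ref{prop:length}]\label{thm:B}
In type $BCFG$, the generator of the Weyl module $\tilde W(\tla)$ for $\tg[z]$ generates a copy of $W(\la)$ under $\g[z]$.
Both modules have Loewy length $\frac12\{(\tla,\tla)-(\tla_{\min},\tla_{\min})\}+1$.
\end{thm}

We then turn to the socle.
Write $\mu\preceq\la$ if $\mu$ is dominant and $\la-\mu$ is a sum of short simple roots.
The socle of $D(\mu)$ is a simple module $V(\mu^\circ)$; see Subsection~\ref{ss:level}.

\begin{thm}[Theorems~\ref{thm:types} and~\ref{thm:generic}, Corollary~\ref{cor:simple}]\label{thm:C}
Let $\g$ be of type $BCFG$.
\begin{enumerate}
\item The simple modules occurring in $\soc W(\la)$ are exactly the $V(\mu^\circ)$ with $\mu\preceq\la$.
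\item Fix the coefficients $a_i$ at the short simple roots. For all but finitely many such $\la$, the socle of $W(\la)$ is isomorphic as a graded module to the direct sum of the socles of the factors in Naoi's filtration.
\item The socle of $W(\la)$ is simple if and only if $W(\la)=D(\la)$, or $\g$ is of type $C_2$ and $\la=3\varpi_1$.
\end{enumerate}
\end{thm}

For a non-rigid module among the exceptions in (2) we obtain only upper and lower bounds for the multiplicities in the socle.

The reduction of rigidity to a property of the socle comes from \cite{KN}, where it is derived from \cite[Proposition~2.4.1]{BGS}.
Theorem~\ref{thm:B} combines Naoi's filtration, Joseph's theorem \cite{J} on Kostant--Kumar modules and the coset construction of \cite{GKO}.
The analogous question of restriction to Levi subalgebras was studied by Fourier \cite{F}.

Section~\ref{sec:prelim} collects facts on Loewy series, level one modules and Demazure flags.
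Section~\ref{sec:embed} proves the embedding and computes the Loewy length.
Section~\ref{sec:rigid} classifies the rigid modules.
Section~\ref{sec:socle} treats socles and ends with a consequence for quiver varieties.

\section{Loewy series and level one modules}\label{sec:prelim}

\subsection{Loewy series of Weyl modules}

We use the standard symbols $\h$, $\n$, $I$, $e_i,h_i,f_i$, $\alpha_i$, $\varpi_i$, $P$, $P_+$, $Q$, $W$ for $\g$.
The highest root is $\theta$, the invariant form satisfies $(\theta,\theta)=2$, and $x_\beta$ denotes a root vector.
The simple $\g$-module $V(\la)$ is a $\g[z]$-module on which $z\g[z]$ acts by zero.

For $\la\in P_+$, the Weyl module $W(\la)$ is generated by a vector $v_\la$ of weight $\la$ and degree $0$, subject to
\[
\n[z]v_\la=0,\qquad z\h[z]v_\la=0,\qquad f_i^{\la(h_i)+1}v_\la=0\quad(i\in I).
\]
It is finite-dimensional and graded by the degree in $z$.

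\begin{lem}\label{lem:Loewy}
Let $N$ be the largest degree occurring in $W(\la)$.
The Loewy length of $W(\la)$ is $N+1$, and $\soc^kW(\la)$ consists of the vectors killed by $(\g\otimes z)^k$.
The module is rigid if and only if $\soc W(\la)=W(\la)_N$.
\end{lem}
\begin{proof}
In every type the radical series is the grading filtration \cite[Proposition~3.5]{KN}.
This gives the Loewy length and the ``only if'' part.
The ideal $z\g[z]$ acts nilpotently and is generated by $\g\otimes z$ as a Lie algebra.
Hence a subquotient is semisimple exactly when $\g\otimes z$ kills it, which describes $\soc^k$.
If the socle is $W(\la)_N$, then a nonzero homogeneous vector of degree at most $N-k$ is not killed by $(\g\otimes z)^k$.
So the socle series is the grading filtration.
\end{proof}

Type $ADE$ being settled in \cite{KN}, \emph{we assume from now on that $\g$ is of type $BCFG$}.
Put $r=3$ for $G_2$ and $r=2$ otherwise.

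\subsection{Level one modules}\label{ss:level}

Our reference for $\hat\g=\g[z,z^{-1}]\oplus\C c\oplus\C d$ is \cite{Kac}.
Its Weyl group is $\hat W=W\ltimes\Ql$, where $\Ql$ is the lattice spanned by the long roots.
A basis of $\Ql$ is formed by the long $\alpha_i$ and the $r\alpha_i$ with $\alpha_i$ short.
Put $P_+^1=\{\nu\in P_+\mid(\nu,\theta)\le1\}$.
Its nonzero elements are $\varpi_1,\varpi_n$ for $B_n$, all $\varpi_j$ for $C_n$, $\varpi_4$ for $F_4$, and $\varpi_1$ for $G_2$.
We put $\varpi_0=0$.
For $\la\in P$ let $\la^\circ$ be the unique element of $P_+^1$ in $W\la+\Ql$.

By a \emph{level one module} we mean an integrable $\hat\g$-module in the category $\mathcal O$ with $c=1$.
Up to shifts of $d$, it is a direct sum of the simple modules $L(\nu)$ of highest weight $\nu+\Lambda_0$, where $\nu\in P_+^1$.
Let $L(\nu)^{(k)}$ be the eigenspace $d=-k$, whose vectors are said to have \emph{depth} $k$.
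The \emph{top} $L(\nu)^{(0)}=V(\nu)$ is the space of vectors killed by $\g\otimes z$.

By \cite[Proposition~11.4]{Kac}, a vector of $\h$-weight $\xi$ in $L(\nu)$ has depth at least $\frac12\{(\xi,\xi)-(\nu,\nu)\}$.
If $\xi^\circ=\nu$, there is a unique such vector $u_\xi$ of exactly this depth, up to scalar.
These are the \emph{extremal vectors}.
An extremal vector is killed by $z\h[z]$, and by $x_\gamma$ for each real root $\gamma$ pairing nonnegatively with its affine weight.
Therefore
\begin{equation}\label{eq:string}
(x_{-\beta}\otimes z^{(\xi,\beta)-a})^a\,u_\xi\in\C^\times u_{\xi-a\beta}
\qquad(\beta\text{ a long root},\ 0\le a\le(\xi,\beta)).
\end{equation}
These facts also hold in type $ADE$, with all roots long.

For $\la\in P_+$ the Demazure module $D(\la)=U(\g[z])u_\la\subseteq L(\la^\circ)$ is a quotient of $W(\la)$.
We give $u_\la$ degree $0$, and write $[m]$ for the shift which puts it in degree $m$.
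The socle of $D(\la)$ is $V(\la^\circ)$, and it lies in degree
\[
N_D(\la)=\tfrac12\{(\la,\la)-(\la^\circ,\la^\circ)\}.
\]
The set of $\xi$ with $u_\xi\in D(\la)$ is $W$-stable, and \eqref{eq:string} shows that it is saturated with respect to the long roots.

\begin{lem}\label{lem:Dmap}
A nonzero homogeneous $\g[z]$-homomorphism from $D(\mu)$ to a level one module is injective, and its image generates a simple $\hat\g$-module.
\end{lem}
\begin{proof}
Let $v$ be the image of $u_\mu$, and write its affine weight as $w\Lambda$ with $w\in\hat W$ and $\Lambda$ dominant.
Let $\gamma$ be the image under $w$ of a simple affine root, and put $a=\langle w\Lambda,\gamma^\vee\rangle\ge0$.
If $\gamma$ is positive, then $x_\gamma u_\mu=0$, so $x_\gamma v=0$.
If $\gamma$ is negative, then $x_{-\gamma}^{a+1}u_\mu=0$, so $x_{-\gamma}^{a+1}v=0$, and integrability again gives $x_\gamma v=0$.
Thus $v$ is the translate by $w$ of a highest weight vector.
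It is therefore an extremal vector of a simple submodule, and $U(\g[z])v\cong D(\mu)$.
\end{proof}

\begin{lem}\label{lem:depthone}
Suppose that $\nu=\mu^\circ\ne0$ and $u_{\nu+\theta}\in D(\mu)$.
Then $V(\nu)$ occurs in $D(\mu)\cap L(\nu)^{(1)}$.
\end{lem}
\begin{proof}
Since $(\nu,\theta)=1$, we may take $u_{\nu+\theta}=(x_\theta\otimes z^{-2})u_\nu$.
Applying $x_{-\theta}\otimes z$ shows that $(\theta^\vee\otimes z^{-1})u_\nu\in D(\mu)$.
The Sugawara operator $L_1$ commutes with $\g$ and sends this vector to $\theta^\vee u_\nu=u_\nu$.
\end{proof}

\begin{lem}\label{lem:tensor}
\begin{enumerate}
\item In type $C_n$, if $a\ge1$ and $V(\varpi_j)$ occurs in $\g^{\otimes a}\otimes V(\varpi_i)$, then $j\le 2a+i-2$.
\item For $\nu,\nu'\in P_+^1$, the space $\Hom_\g(\g\otimes V(\nu),V(\nu'))$ is one-dimensional if $\nu=\nu'\ne0$, and is zero otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
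(1) Let $V=\C^{2n}$, so that $\g=S^2V$ and $\g^{\otimes a}\otimes V(\varpi_i)\subseteq V^{\otimes(2a+i)}$.
Considering weights gives $j\le2a+i$ and $j\equiv i\bmod2$.
A highest weight vector of weight $\varpi_j$ in $V^{\otimes j}$ is totally antisymmetric, so it cannot be symmetric in the first two factors.
This excludes $j=2a+i$.

(2) For $\nu=\nu'$ the dimension is the number of $i$ with $\nu(h_i)\ne0$, as is well known.
For $\nu\ne\nu'$ in type $C_n$, use (1) and self-duality.
In the other types, two distinct elements of $P^1_+$ which are congruent modulo $Q$ are $0$ and the dominant short root, and the claim is clear.
\end{proof}

\subsection{Demazure flags}

Let $I^\sh$ be the set of short nodes.
Let $\g^\sh$, $Q^\sh$, $W^\sh$ be the corresponding subalgebra, root lattice and Weyl group.
The type of $\g^\sh$ is $A_{n'}$, where $n'=1,n-1,2,1$ for $B_n,C_n,F_4,G_2$.
We write $\bla$ for the restriction of $\la$ to $\g^\sh$, and $(\,,\,)_\sh$ for the form on weights of $\g^\sh$ in which its roots have square length $2$.
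The map $\mu\mapsto\bar\mu$ identifies $\{\mu\mid\mu\preceq\la\}$ with the set of dominant weights of $\g^\sh$ below $\bla$.

Let $D^\sh(\ell,\bla)$ be the $\g^\sh[z]$-stable Demazure module of level $\ell$ generated by an extremal vector of weight $\bla$.
Let $u$ be this generator for $\ell=1$, and let $u_0$ be the highest weight vector of the simple $\hat\g^\sh$-module of highest weight $(r-1)\Lambda_0$.
We need two published results.

\begin{thm}[{Joseph \cite[Theorems~5.22 and 5.25]{J}}]\label{thm:Joseph}
The module $D^\sh(1,\bla)\cong u_0\otimes D^\sh(1,\bla)$ has a filtration with factors $D^\sh(r,\nu_i)[m_i]$, $1\le i\le p$.
The submodule $U(\hat\g^\sh)(u_0\otimes u)$ of the tensor product of the two simple modules is a direct sum of exactly $p$ simple modules.
\end{thm}

Here the factors and the summands are both indexed by the highest weight elements in the tensor product of $u_0$ with the Demazure crystal.
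See \cite[Section~4]{N} for the first assertion and \cite[Theorem~6.1]{KRV} for the second.
The theorem requires a symmetric Cartan matrix, so it covers $A_1^{(1)}$.
The factors are determined by the graded character.

\begin{thm}[{Naoi \cite[Theorem~A]{N}}]\label{thm:Naoi}
Let $\mu^i\preceq\la$ be the weight restricting to $\nu_i$.
Then $W(\la)$ has a filtration $0=F_0\subset\dots\subset F_p=W(\la)$ by graded submodules with $F_i/F_{i-1}\cong D(\mu^i)[m_i]$.
\end{thm}

In particular, every simple submodule of $W(\la)$ is isomorphic to some $V((\mu^i)^\circ)$.

\section{Weyl modules and unfolding}\label{sec:embed}

\subsection{Unfolding}\label{ss:unfold}

Write $\g=\tg^\sigma$ as in the introduction, where $\sigma$ is a diagram automorphism of order $r$.
The Chevalley generators of $\g$ are the sums of those of $\tg$ over the $\sigma$-orbits.
The nodes moved by $\sigma$ form $r$ components of type $A_{n'}$.
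They give commuting subalgebras $\fa_1,\dots,\fa_r$ of $\tg$, in whose sum $\g^\sh$ is the diagonal.
We identify $I$ with the set consisting of the fixed nodes and the nodes of $\fa_1$, and put
\[
\tla=\sum_{i\in I}\la(h_i)\tilde\varpi_i,\qquad
N(\la)=\tfrac12\{(\tla,\tla)-(\tla_{\min},\tla_{\min})\}.
\]

The normalized form of $\tg$ restricts to that of $\g$, and $\la$ is the orthogonal projection of $\tla$ to the $\sigma$-invariants.
The difference $\tla-\la$ lies in the span of the roots of the $\fa_j$.
It restricts to $(1-1/r)\bla$ on $\fa_1$ and to $-\bla/r$ on the others.
Hence
\begin{equation}\label{eq:norm}
(\tla,\tla)=(\la,\la)+(1-1/r)(\bla,\bla)_\sh.
\end{equation}
If $\mu=\la-\sum_{i\in I^\sh}b_i\alpha_i\preceq\la$, then $\tilde\mu=\tla-\sum b_i\tilde\alpha_i$.
So $\tilde\mu_{\min}=\tla_{\min}$ and
\begin{equation}\label{eq:diff}
N(\la)-N(\mu)=\tfrac12\sum_ib_i(\la+\mu)(h_i)
=\tfrac12\{(\bla,\bla)_\sh-(\bar\mu,\bar\mu)_\sh\}
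=\tfrac r2\{(\la,\la)-(\mu,\mu)\}.
\end{equation}

Let $\tL$ be the simple level one module with top $\tilde V(\tla_{\min})$ for the affinization of $\tg$.
It restricts to a level one $\hat\g$-module.
For $\mu\preceq\la$ let $\tu_\mu\in\tL$ be the extremal vector of weight $\tilde\mu$, which has depth $N(\mu)$.
By \cite[Theorem~7]{FL} we have $\tilde W(\tla)=U(\tg[z])\tu_\la$.
The vector $\tu_\la$ satisfies the defining relations of $W(\la)$, so there is a graded homomorphism
\[
\varphi\colon W(\la)\longrightarrow\tilde W(\tla)\subseteq\tL,\qquad v_\la\longmapsto\tu_\la .
\]

\subsection{Singular vectors for a Levi subalgebra}

Put $\fl=\h+\g^\sh$.
We call a vector \emph{$\fl$-singular} if it is killed by $z\fl[z]$ and by the $e_i$ with $i\in I^\sh$.
The next lemma is a fact about conformal embeddings, of the kind studied in \cite{KW}.
We include a proof.

\begin{lem}\label{lem:singular}
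In a simple level one $\hat\g$-module, the $\fl$-singular vectors with $\h$-weights in a given coset of $Q^\sh$ span a space of dimension at most one.
\end{lem}
\begin{proof}
The subalgebra $\hat\g^\sh$ acts at level $r$.
So the Sugawara construction for $\fl$ has central charge
\[
\operatorname{rank}\g-n'+\frac{rn'(n'+2)}{r+n'+1}.
\]
This equals $n+\frac12$, $\frac{n(2n+1)}{n+2}$, $\frac{26}5$, $\frac{14}5$ for $B_n,C_n,F_4,G_2$.
In each case it is the central charge $\dim\g/(1+h^\vee)$ for $\g$, where $h^\vee$ is the dual Coxeter number.
The coset Virasoro algebra thus has central charge zero and acts trivially on unitary highest weight modules \cite{GKO}, \cite[Lecture~10]{KR}.
Hence the two Sugawara operators $L_0^\g$ and $L_0^\fl$ agree on all level one modules.

Let $\Lambda$ be the highest weight of our module and let $v$ be an $\fl$-singular vector of affine weight $\xi$.
The operator $L_0^\g+d$ is the scalar $(\Lambda+2\hat\rho,\Lambda)/2(1+h^\vee)$ by \cite[Corollary~12.8]{Kac}.
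On the other hand, the eigenvalue of $L_0^\fl+d$ on $v$ depends only on $\xi$.
Let $\Lambda'\le\Lambda$ be the dominant weight in $\hat W\xi$.
Since $\xi$ is dominant for $\hat\g^\sh$, the extremal vector of weight $\xi$ in the simple module of highest weight $\Lambda'$ is also $\fl$-singular.
Comparing the two modules gives $(\Lambda+\Lambda'+2\hat\rho,\Lambda-\Lambda')=0$, so $\Lambda'=\Lambda$.
Thus $v$ is extremal.

Suppose that $u_\mu$ and $u_{\mu'}$ are $\fl$-singular with $\mu'-\mu\in Q^\sh$.
Reflections in long roots act trivially on $P/\Ql$.
Hence $\mu'=w\mu+\gamma$ with $w\in W^\sh$ and $\gamma\in\Ql\cap Q^\sh=rQ^\sh$.
The two affine weights are therefore conjugate under the Weyl group $W^\sh\ltimes rQ^\sh$ of $\hat\g^\sh$.
Both are dominant for $\hat\g^\sh$, so they are equal.
\end{proof}

\subsection{The embedding}

\begin{thm}\label{thm:embed}
The homomorphism $\varphi$ is injective.
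Moreover
\begin{equation}\label{eq:X}
X(\la):=U(\hat\g)\tu_\la\cong\bigoplus_{i=1}^pL((\mu^i)^\circ),
\end{equation}
where the top of the $i$-th summand has depth $k_i=N(\la)-m_i-N_D(\mu^i)$ in $\tL$.
\end{thm}
\begin{proof}
The vector $\tu_\la$ is killed by $\fa_j[z]$ for $j\ge2$.
A translate of it under the Weyl group of $\hat\fa_1$ is extremal in $\tL$ and has $\hat\fa_1$-dominant weight, so it is a highest weight vector for $\hat\fa_1$.
Hence $\hat\fa_1,\dots,\hat\fa_r$ generate from $\tu_\la$ a tensor product of $r$ simple level one modules.
In it, $\tu_\la$ is the product of $u$ with $r-1$ highest weight vectors of weight $\Lambda_0$.
Restricting to the diagonal, we obtain
\begin{equation}\label{eq:short}
U(\g^\sh[z])\tu_\la=U(\fa_1[z])\tu_\la\cong D^\sh(1,\bla)
\end{equation}
and $U(\hat\g^\sh)\tu_\la\cong U(\hat\g^\sh)(u_0\otimes u)$.

By Theorem~\ref{thm:Joseph}, the last module contains $p$ linearly independent highest weight vectors for $\hat\g^\sh$.
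Let $\mathfrak z$ be the centre of $\fl$.
The algebra $z\mathfrak z[z]$ kills $\tu_\la$ and commutes with $\g^\sh[z,z^{-1}]$, so these $p$ vectors are $\fl$-singular.
Their weights lie in $\la+Q^\sh$.
By Lemma~\ref{lem:singular}, the length of $X(\la)$ is at least $p$.

Now put $X_i=U(\hat\g)\varphi(F_i)$, with $F_i$ as in Theorem~\ref{thm:Naoi}.
The module $X_i/X_{i-1}$ is generated by the image of the induced map
\[
D(\mu^i)[m_i]\cong F_i/F_{i-1}\longrightarrow X_i/X_{i-1}.
\]
By Lemma~\ref{lem:Dmap}, either $X_i/X_{i-1}=0$, or it is simple and this map is injective.
As $X_p=X(\la)$ has length at least $p$, the second alternative holds for every $i$.
Both assertions follow.
\end{proof}

From now on we regard $W(\la)$ as a subspace of $\tL$.
We write $W(\la)^{(k)}=W(\la)_{N(\la)-k}$ for its part of depth $k$.
Put
\[
\kappa(\la)=N(\la)-N_D(\la).
\]
This is the depth at which the socle of the quotient $D(\la)$ lies, so $\kappa(\la)\ge0$.

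\begin{lem}\label{lem:sub}
Let $\mu\preceq\la$.
\begin{enumerate}
\item We have $W(\mu)\subseteq W(\la)$. Hence $V(\mu^\circ)$ occurs in $W(\la)^{(\kappa(\mu))}$.
\item If $\mu\ne\la$, then $W(\mu)$ lies in the kernel of $W(\la)\to D(\la)$.
\item We have $k_i\ge\kappa(\mu^i)$, with equality if and only if $m_i=N(\la)-N(\mu^i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply \eqref{eq:string} for $\tg$ to the roots of $\fa_1$.
It shows that $\tu_\mu$ belongs to the module \eqref{eq:short}.

(2) By \eqref{eq:diff}, the vector $\tu_\mu$ has degree $\frac r2\{(\la,\la)-(\mu,\mu)\}>0$ in $W(\la)$.
A vector of weight $\mu$ in $D(\la)$ has degree at most $\frac12\{(\la,\la)-(\mu,\mu)\}$.

(3) The module \eqref{eq:short} contains a nonzero vector of degree $m_i$ and $\fa_1$-weight $\nu_i$.
Its weight for $\tg$ is the lift of $\mu^i$, so its depth $N(\la)-m_i$ is at least $N(\mu^i)$.
\end{proof}

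\subsection{The Loewy length}\label{ss:kappa}

We compute $\kappa(\la)$ and the $\g$-module $\tL^{(0)}$ in each type.
Let $\pa(x)\in\{0,1\}$ be the parity of an integer $x$.

\smallskip
\emph{Type $B_n$, $n\ge2$.}
Write $\la=(\la_1,\dots,\la_n)$ in the orthonormal basis $\ve_i$.
Then $\la_n=a_n/2$ and $\tla=(\la_1,\dots,\la_n,\la_n)$.
If $a_n$ is odd, then
\[
\la^\circ=\varpi_n,\qquad \tL^{(0)}=V(\varpi_n),\qquad \kappa(\la)=(a_n^2-1)/8.
\]
If $a_n$ is even, put $\pi=\la_1+\dots+\la_{n-1}$.
Then
\[
\la^\circ=\pa(\pi+\la_n)\ve_1,\qquad
\kappa(\la)=\tfrac12\{\la_n^2+\pa(\pi+\la_n)-\pa(\pi)\},
\]
and $\tL^{(0)}$ is $V(0)$ for even $\pi$ and $V(\varpi_1)\oplus V(0)$ for odd $\pi$.
So $\kappa(\la)=0$ if and only if $a_n\le1$, or $a_n=2$ and $\pi$ is odd.
For $a_n=2$ we have $\pi=\sum_{i<n}ia_i+n-1$.

\smallskip
\emph{Type $C_n$, $n\ge2$.}
Here $\preceq$ is the dominance order on partitions of the same size with at most $n$ parts.
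We have $(\la,\la)=\frac12\sum\la_i^2$, and $\la^\circ=\varpi_j$ where $j$ is the number of odd parts of $\la$.
Write
\[
|\la|=2nt+s\quad(0\le s<2n),\qquad s^*=\min(s,2n-s),\qquad y_i=\la_i-2t.
\]
The weights $\tla$ and $\tla_{\min}$ are given by the partitions $\la$ and $((t+1)^s,t^{2n-s})$.
The module $\tL^{(0)}=\bigwedge^s\C^{2n}$ is the sum of the $V(\varpi_i)$ with $i\le s^*$ and $i\equiv s\bmod2$.
Using $\lfloor x/2\rfloor^2+\lceil x/2\rceil^2=(x^2+\pa(x))/2$ we get
\begin{equation}\label{eq:kappaC}
\kappa(\la)=\sum_{i=1}^n\left\{\binom{\lfloor y_i/2\rfloor}2+\binom{\lceil y_i/2\rceil}2\right\},
\qquad\text{where }\binom x2=\frac{x(x-1)}2 .
\end{equation}
The $i$-th term is $0$ for $y_i\in\{0,1,2\}$, is $1$ for $y_i\in\{-1,3\}$, and is larger otherwise.
So $\kappa(\la)=0$ if and only if all parts of $\la$ lie in an interval $[2t',2t'+2]$ with $t'$ an integer.

\smallskip
\emph{Type $F_4$.}
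We have $\la^\circ=0$ if $a_3$ and $a_4$ are both even, and $\la^\circ=\varpi_4$ otherwise, with $(\varpi_4,\varpi_4)=1$.
If $a_3\equiv a_4\bmod3$, then $\tla_{\min}=0$ and $\tL^{(0)}=V(0)$.
Otherwise $\tla_{\min}$ has square length $4/3$ and $\tL^{(0)}=V(\varpi_4)\oplus V(0)$.
By \eqref{eq:norm},
\[
\kappa(\la)=\tfrac16(a_3^2+a_3a_4+a_4^2)+\tfrac12(\la^\circ,\la^\circ)-\tfrac12(\tla_{\min},\tla_{\min}).
\]
This vanishes exactly for the five pairs in Theorem~\ref{thm:A}.
It equals $1$ for $(a_3,a_4)=(1,1),(2,1),(1,2)$.
Every dominant weight of $\mathfrak{sl}_3$ other than those five dominates one of these three.

\smallskip
\emph{Type $G_2$.}
We have $\la^\circ=0$ if $3\mid a_1$, and $\la^\circ=\varpi_1$ otherwise, with $(\varpi_1,\varpi_1)=2/3$.
The module $\tL^{(0)}$ is $V(0)$ for even $a_1$ and $V(\varpi_1)\oplus V(0)$ for odd $a_1$.
By \eqref{eq:norm},
\[
\kappa(\la)=\tfrac16a_1^2+\tfrac12(\la^\circ,\la^\circ)-\tfrac12\pa(a_1).
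\]
This vanishes exactly for $a_1\le1$, and it equals $1$ for $a_1=2,3$.

\smallskip
In all types $\tL^{(0)}$ is multiplicity free, and its highest weights lie in $P_+^1$.

\begin{prop}\label{prop:length}
The Loewy length of $W(\la)$ is $N(\la)+1$, the same as that of $\tilde W(\tla)$.
\end{prop}
\begin{proof}
Choose $\mu\preceq\la$ with $\bar\mu$ zero or minuscule.
The formulas above give $\kappa(\mu)=0$, so $W(\la)^{(0)}\ne0$ by Lemma~\ref{lem:sub}\,(1).
Hence the largest degree of $W(\la)$ is $N(\la)$, and Lemma~\ref{lem:Loewy} applies.
For $\tilde W(\tla)$ see \cite[Proposition~3.14]{KN}.
\end{proof}

Thus $W(\la)$ is rigid if and only if its socle lies in depth zero.
Also, $\kappa(\la)$ is the difference between the Loewy lengths of $W(\la)$ and $D(\la)$.

\section{Rigidity}\label{sec:rigid}

\subsection{The rigid modules}

\begin{prop}\label{prop:kappa0}
If $\kappa(\la)=0$, then $k_i=0$ for all $i$, and $W(\la)$ is rigid.
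\end{prop}
\begin{proof}
By Subsection~\ref{ss:kappa}, $\kappa(\mu)=0$ for every $\mu\preceq\la$, and $\bla$ is a sum of at most two fundamental weights.
As a $\g^\sh$-module, $D^\sh(1,\bla)$ is the tensor product of the corresponding fundamental modules \cite{CL}, so it is multiplicity free.
It contains the simple module of highest weight $\nu_i$ in degree $m_i$.
It also contains the highest weight vector $\tu_{\mu^i}$ of weight $\nu_i$ in degree $N(\la)-N(\mu^i)$.
These two degrees must agree, so $k_i=\kappa(\mu^i)=0$ by Lemma~\ref{lem:sub}\,(3).
Hence all tops in \eqref{eq:X} have depth zero, and the socle of $W(\la)$ lies in their sum.
\end{proof}

The next proof uses the familiar realization of Weyl modules of type $A$ in an exterior power; see \cite{CHNT} for a recent treatment.

\begin{prop}\label{prop:small}
If $\g$ is of type $C_n$ with $n\ge2$ and $|\la|\le n+1$, then $W(\la)$ is rigid.
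\end{prop}
\begin{proof}
Put $k=|\la|$.
Let $V$ be the vector representation, with symplectic basis $v_{\pm1},\dots,v_{\pm n}$.
Let $\mathfrak{gl}(V)[z]$ act on $E=\bigwedge^k(V\otimes\C[y])$, where $z$ sends $y^a$ to $y^{a-1}$ for $a\ge1$ and kills $1$.
The vector
\[
(v_1\otimes1)\wedge(v_1\otimes y)\wedge\dots\wedge(v_1\otimes y^{k-1})
\]
generates a quotient of $\tilde W(k\tilde\varpi_1)$, and this quotient is killed by $\mathrm{id}\otimes z\C[z]$.
Since $k<2n$, we can move the factors $v_1\otimes y^{k-1},\dots,v_1\otimes y$ in turn to distinct basis vectors of $V\otimes1$ other than $v_1\otimes 1$.
So the quotient is nonzero in degree $\binom k2=N(k\varpi_1)$, which is the degree of the simple socle of $\tilde W(k\tilde\varpi_1)$.
The quotient map is therefore an isomorphism.
As $\la\preceq k\varpi_1$, we obtain
\[
W(\la)\subseteq W(k\varpi_1)\subseteq\tilde W(k\tilde\varpi_1)\subseteq E,
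\]
and depth is the degree in $y$.

Let $\xi\in\soc W(\la)$ be a highest weight vector for $\g$, homogeneous of positive depth.
We must show that $\xi=0$.
Its weight is some $\varpi_j$ with $k-j=2m\ge0$.
Since $k+j\le2n+1$ is even, we have $j+m\le n$.
Regard $\xi$ as an antisymmetric element of $V^{\otimes k}\otimes\C[y_1,\dots,y_k]$ and put
\[
T=v_1\otimes\dots\otimes v_j\otimes(v_{j+1}\otimes v_{-j-1})\otimes\dots\otimes(v_{j+m}\otimes v_{-j-m}).
\]
Define a linear form $\Phi$ on $\C[x_1,\dots,x_k]$ by letting $\Phi(x^{\mathbf a})$ be the coefficient of $T\otimes y^{\mathbf a}$ in $\xi$.

Since $\h\otimes z$ kills $\xi$, the form $\Phi$ vanishes on the ideal generated by $x_1,\dots,x_j$ and the differences $x_{j+2b-1}-x_{j+2b}$ for $1\le b\le m$.
So it descends to $\C[\eta_1,\dots,\eta_m]$, where $\eta_b$ is the image of $x_{j+2b}$.
Since $\mathrm{id}\otimes z\C[z]$ kills $\xi$, the form vanishes on the ideal generated by the power sums of positive degree in the $\eta_b$.

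The vector $\xi$ is fixed by the subgroup $Sp(2n-2j)$, which contains the permutations of the pairs $(v_{j+b},v_{-j-b})$.
Permuting the corresponding pairs of tensor positions is an even permutation.
It follows that $\Phi$ is invariant under permutations of the $\eta_b$.
By symmetrization, $\Phi$ vanishes on all homogeneous polynomials of positive degree.
As $\xi$ has positive depth, $\Phi=0$.
By antisymmetry, the coefficients in $\xi$ of all rearrangements of $T$ vanish as well.

The coefficient of each $y^{\mathbf a}$ in $\xi$ is a highest weight vector of weight $\varpi_j$ in $V^{\otimes k}$, or zero.
By Weyl's description of symplectic tensors \cite[Chapter~VI]{Weyl}, it is a linear combination of tensors $T_M$.
Here $M$ is a set of $m$ disjoint pairs of positions, and $T_M$ has the invariant element of $\bigwedge^2V$ on each pair and $v_1\wedge\dots\wedge v_j$ on the remaining positions.
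Given $M$, rearrange $T$ so that its $m$ pairs of opposite indices occupy the pairs of $M$.
This basis tensor occurs in $T_M$ and in no other $T_{M'}$.
Hence the coefficient of every $T_M$ is zero, and $\xi=0$.
\end{proof}

\subsection{The non-rigid modules}

In all remaining cases we find a part of the socle in depth one.

\begin{lem}\label{lem:criterion}
Let $\nu\in P_+^1$.
Under either of the following conditions, the socle of $W(\la)$ contains a copy of $V(\nu)$ in depth one, and so $W(\la)$ is not rigid.
\begin{itemize}
\item[(a)] $V(\nu)$ occurs in $W(\la)^{(1)}$, and either $\nu=0$ or $V(\nu)$ does not occur in $\tL^{(0)}$.
\item[(b)] $\nu\ne0$, and there are $\mu'\preceq\mu\preceq\la$ such that $\mu^\circ=(\mu')^\circ=\nu$, $\kappa(\mu)=1$, $\kappa(\mu')=0$ and $u_{\nu+\theta}\in D(\mu')$.
\end{itemize}
\end{lem}
\begin{proof}
The action of $\g\otimes z$ defines a linear map
\[
\Hom_\g(V(\nu),W(\la)^{(1)})\longrightarrow\Hom_\g(\g\otimes V(\nu),\tL^{(0)}).
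\]
It suffices to show that its kernel is nonzero.
By Lemma~\ref{lem:tensor}\,(2) the target has dimension at most one, and in case (a) it is zero.
In case (b), the module $V(\nu)$ occurs in $W(\mu')^{(1)}$ by Lemma~\ref{lem:depthone}.
By Lemma~\ref{lem:sub}\,(2) it also occurs in depth one in $W(\mu)/W(\mu')$, since this module maps onto $D(\mu)$.
So the source has dimension at least two.
\end{proof}

By Lemma~\ref{lem:sub}\,(1), the first requirement in (a) holds whenever $\nu=\mu^\circ$ for some $\mu\preceq\la$ with $\kappa(\mu)=1$.

\begin{prop}\label{prop:nonrigid}
Suppose that $\kappa(\la)>0$, and that $|\la|\ge n+2$ if $\g$ is of type $C_n$ with $n\ge2$.
Then $W(\la)$ is not rigid.
\end{prop}
\begin{proof}
We use the data of Subsection~\ref{ss:kappa} throughout, and we treat $C_2$ as $B_2$.
In the notation of $B_2$, the only weight with $\kappa>0$ excluded by the hypothesis is $(\frac32,\frac32)$.

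\smallskip
\emph{Type $G_2$.}
Take $\mu\preceq\la$ with $\mu(h_1)\in\{2,3\}$, so that $\kappa(\mu)=1$.
If $\mu(h_1)=2$, then $\mu^\circ=\varpi_1$ and $\tL^{(0)}=V(0)$.
If $\mu(h_1)=3$, then $\mu^\circ=0$.
In both cases (a) holds.

\smallskip
\emph{Type $F_4$.}
Take $\mu\preceq\la$ with $\bar\mu\in\{(1,1),(2,1),(1,2)\}$.
Then $\kappa(\mu)=1$ and $\mu^\circ=\varpi_4$.
If $\bar\mu=(1,1)$, then $\tL^{(0)}=V(0)$ and (a) holds.

Otherwise put $\mu'=\mu-\alpha_3-\alpha_4$.
Then $\kappa(\mu')=0$, $(\mu')^\circ=\varpi_4$ and $\mu'(h_2)\ge1$, so $(\mu',\mu')\ge(\varpi_2,\varpi_2)=6$.
In the usual coordinates the long roots form the system $D_4$, with $\theta=\ve_1+\ve_2$, and $\varpi_4=\ve_1$.
Some $W$-conjugate of $\mu'$ is an integer vector $x$ with odd coordinate sum and $x_1\ge x_2\ge x_3\ge|x_4|$.
Its length forces $x_1\ge2$, and then parity gives $x_1+x_2\ge3$.
So $x$ dominates $(2,1,0,0)=\varpi_4+\theta$ for $D_4$.
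By saturation, (b) holds.

\smallskip
\emph{Type $B_n$, $n\ge2$, with $a_n$ even.}
If $\pi$ is even, then $a_n\ge2$.
The weight $\mu=(\la_1,\dots,\la_{n-1},1)$ has $\kappa(\mu)=1$ and $\mu^\circ=\varpi_1$, while $\tL^{(0)}=V(0)$.
So (a) holds.

If $\pi$ is odd, then $a_n\ge4$, and we take $\mu=(\la_1,\dots,\la_{n-1},2)$.
For $\mathfrak{sl}_2$ we have (see \cite{BCSW})
\[
\gch D^\sh(1,4)=\gch D^\sh(2,4)+(q^2+q^3)\gch D^\sh(2,2)+q^4\gch D^\sh(2,0).
\]
Hence $D(\mu')[2]$ is a factor of $W(\mu)$, where $\mu'=\mu-\alpha_n$.
Now $(\mu')^\circ=0$ and $\kappa(\mu')=0$, and $N(\mu)-N(\mu')=3$ by \eqref{eq:diff}.
The socle of this factor is therefore a copy of $V(0)$ in depth one, and (a) holds.

\smallskip
\emph{Type $B_n$, $n\ge2$, with $a_n$ odd.}
Here $a_n\ge3$.
Put $\mu=(\la_1,\dots,\la_{n-1},\frac32)$ and $\mu'=(\la_1,\dots,\la_{n-1},\frac12)$.
To verify (b) we need to reach $\varpi_n+\theta=(\frac32,\frac32,\frac12,\dots,\frac12)$ from $\mu'$ by \eqref{eq:string} and $W$.
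Subtracting $\ve_i+\ve_n$ and then changing the sign of the last coordinate lowers the $i$-th coordinate by one, provided that it is at least $\frac32$.
This suffices for $n\ge3$.
For $n=2$ we have $\la_1\ge\frac52$ by hypothesis, so we reach $(\frac52,\frac12)$ and then subtract $\ve_1-\ve_2$.

\smallskip
\emph{Type $C_n$, $n\ge3$.}
We describe a partition $\mu$ with $|\mu|=|\la|$ by the sequence $y(\mu)=(\mu_i-2t)_i$, whose sum is $s$.
Since $\kappa(\la)>0$, we have $y_1\ge3$ or $y_n\le-1$ for $\la$.
If $y_1\ge3$ and $s\le2$, then $y_n\le-1$.
If $y_n\le-1$ and $s\ge2n-2$, then $y_1\ge3$.
As $n\ge3$, one of the following therefore holds:
\[
\text{(A)}\quad y_1\ge3\text{ and }s\ge3;\qquad\qquad
\text{(B)}\quad y_n\le-1\text{ and }s\le2n-3.
\]
In case (A), let $y(\mu)$ consist of $3$ followed by $n-1$ integers, as equal as possible, with sum $s-3$.
In case (B), let it consist of $n-1$ integers, as equal as possible, with sum $s+1$, followed by $-1$; note that $t\ge1$ in this case.
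The $n-1$ integers lie in $\{0,1\}$ or in $\{1,2\}$.
We have $\mu\preceq\la$, and $\kappa(\mu)=1$ by \eqref{eq:kappaC}.
Let $\mu^\circ=\varpi_j$, so that $j\ge1$.

In case (A), if $y(\mu)$ has no entry $0$, then $y(\mu)=(3,2^a,1^b)$ and $j=b+1>b-1=2n-s$.
In case (B), if $y(\mu)$ has no entry $2$, then $y(\mu)=(1^b,0^c,-1)$ and $j=b+1>b-1=s$.
In both situations $j>s^*$, and (a) holds.

Otherwise define $\mu'\preceq\mu$ by replacing the entries $3,0$ by $2,1$ in case (A), or the entries $2,-1$ by $1,0$ in case (B), and reordering.
Then $\kappa(\mu')=0$ and $(\mu')^\circ=\varpi_j$.
In case (A) we now have $y(\mu)=(3,1^b,0^c)$ with $c\ge1$, so $s\le n+1<|\la|$ and again $t\ge1$.
Thus the odd parts of $\mu'$ equal $2t+1\ge3$.
By \eqref{eq:string} for the long roots $2\ve_i$, any coordinate which is at least $2$ can be lowered by $2$.
Lowering and permuting coordinates, we reach $(3,1^{j-1},0,\dots,0)=\varpi_j+\theta$.
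So (b) holds.
\end{proof}

Propositions~\ref{prop:kappa0}, \ref{prop:small} and \ref{prop:nonrigid} give the following.
With Subsection~\ref{ss:kappa}, and with \cite{KN} for type $ADE$, it proves Theorem~\ref{thm:A}.

\begin{thm}\label{thm:rigid}
The Weyl module $W(\la)$ is rigid if and only if $\kappa(\la)=0$, or $\g$ is of type $C_n$ with $n\ge2$ and $|\la|\le n+1$.
\end{thm}

The non-rigid module of \cite[Example~3.12]{KN} is the case $\la=(3,1)$ of type $C_2$.

\section{Socles and applications}\label{sec:socle}

\subsection{The socle}

Lemma~\ref{lem:Loewy} and \eqref{eq:X} describe the whole socle series:
\begin{equation}\label{eq:socle}
\soc^kW(\la)=W(\la)\cap\bigoplus_{i=1}^p\bigoplus_{a<k}L((\mu^i)^\circ)^{(a)} .
\end{equation}
In particular the socle is a graded submodule of $\bigoplus_iV((\mu^i)^\circ)$, where the $i$-th summand has degree $m_i+N_D(\mu^i)$.

\begin{thm}\label{thm:types}
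The module $V(\nu)$ occurs in $\soc W(\la)$ if and only if $\nu=\mu^\circ$ for some $\mu\preceq\la$.
\end{thm}
\begin{proof}
The condition is necessary by \eqref{eq:socle}.
Conversely let $\mu\preceq\la$.
We may replace $\mu$ by any $\mu'\preceq\mu$ with $(\mu')^\circ=\mu^\circ$.
If $\kappa(\mu)=0$, then $V(\mu^\circ)$ occurs in depth zero and we are done.

In types $B_n$, $F_4$, $G_2$, the data of Subsection~\ref{ss:kappa} show that we may assume, respectively,
\[
\mu(h_n)\le2,\qquad \mu(h_3)+\mu(h_4)\le2,\qquad \mu(h_1)\le3.
\]
In each of these cases either $\kappa(\mu)=0$, or $\kappa(\mu)=1$ and Lemma~\ref{lem:criterion}\,(a) applies to $\nu=\mu^\circ$.

Let $\g$ be of type $C_n$.
We have $\binom x2\ge-x$ and $\binom x2\ge x-1$ for all integers $x$.
Applying these to the first and the second terms of \eqref{eq:kappaC} respectively gives
\begin{equation}\label{eq:lower}
\kappa(\mu')\ge(i-s^*)/2\qquad\text{whenever }\mu'\preceq\la\text{ and }(\mu')^\circ=\varpi_i .
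\end{equation}
Let $\mu^\circ=\varpi_j$.
If $\mu_1-\mu_n\ge3$, replacing these two parts by $\mu_1-2$ and $\mu_n+2$ lowers $\mu$ and preserves $j$.
So we may assume that $\mu_1-\mu_n\le2$ and $\kappa(\mu)>0$.
Then the entries of $y(\mu)$ all lie in $\{-1,0,1\}$ or all lie in $\{1,2,3\}$.
By \eqref{eq:kappaC}, $\kappa(\mu)$ is $(j-s)/2$ or $(j-2n+s)/2$ accordingly.
With \eqref{eq:lower} this gives $\kappa(\mu)=(j-s^*)/2$.

Take a highest weight vector $v$ of weight $\varpi_j$ in $W(\mu)^{(\kappa(\mu))}$.
Consider a nonzero component of $v$ in a summand $L(\varpi_i)$ of $X(\mu)$.
By Lemma~\ref{lem:sub}\,(3) and \eqref{eq:lower}, the top of this summand has depth at least $(i-s^*)/2$ in $\tL$.
So the component lies in $L(\varpi_i)^{(a)}$ with $2a\le j-i$.
This space is a quotient of $\g^{\otimes a}\otimes V(\varpi_i)$, and Lemma~\ref{lem:tensor}\,(1) forces $a=0$.
Hence $v$ lies in the socle by \eqref{eq:socle}.
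\end{proof}

If $W(\la)$ is rigid, its socle lies in the multiplicity free module $\tL^{(0)}$, so Theorem~\ref{thm:types} determines it completely.
For most other weights the upper bound from \eqref{eq:socle} is attained.

\begin{thm}\label{thm:generic}
Fix $\bla$.
For all but finitely many $\la\in P_+$ with this restriction,
\[
\soc W(\la)\cong\bigoplus_{i=1}^pV((\mu^i)^\circ)[m_i+N_D(\mu^i)].
\]
\end{thm}
\begin{proof}
The numbers $p$, $m_i$ and the differences $\la-\mu^i$ depend only on $\bla$.
We have
\[
k_i=\kappa(\mu^i)+N(\la)-N(\mu^i)-m_i .
\]
By \eqref{eq:norm} and \eqref{eq:diff}, the $k_i$ are bounded by a constant $K$ depending only on $\bla$.

For each $\nu\in P_+^1$, the finite-dimensional space $\bigoplus_{a\le K}L(\nu)^{(a)}$ lies in the Demazure submodule attached to some $w'\in\hat W$.
Proper standard parabolic subgroups of $\hat W$ are finite.
So every sufficiently long reduced word splits into $\ell(w')$ consecutive blocks, each containing all simple reflections.
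Therefore $w\ge w'$ in the Bruhat order for all but finitely many $w$.
It follows that $D(\mu)\supseteq\bigoplus_{a\le K}L(\mu^\circ)^{(a)}$ for all but finitely many $\mu\in P_+$.

For all but finitely many $\la$, this inclusion holds for every $\mu^i$.
Theorem~\ref{thm:Naoi} and \eqref{eq:X} then show that $W(\la)$ and $X(\la)$ have the same dimension in each depth $k\le K$.
So $W(\la)$ contains all the tops in \eqref{eq:X}, and \eqref{eq:socle} gives the result.
\end{proof}

\begin{cor}\label{cor:simple}
The socle of $W(\la)$ is simple if and only if $W(\la)=D(\la)$, or $\g$ is of type $C_2$ and $\la=3\varpi_1$.
\end{cor}
\begin{proof}
The module $D(\la)$ has a simple socle.
For $\la=3\varpi_1$ in type $C_2$, the socle lies in the simple module $\tL^{(0)}$ by Proposition~\ref{prop:small}.

Conversely, a simple socle equals $W(\la)^{(0)}$, so $W(\la)$ is rigid.
If $\kappa(\la)=0$, then $W(\la)^{(0)}$ has length $p$ by Proposition~\ref{prop:kappa0}.
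Hence $p=1$ and $W(\la)=D(\la)$.
Otherwise $\g$ is of type $C_n$, with $k=|\la|\le n+1$ and $\la_1\ge3$.
For $n=2$ this means $\la=3\varpi_1$.
For $n\ge3$, the partition $\la$ dominates $(2,1^{k-2})$, and it also dominates $(1^k)$ if $k\le n$ or $(2,2,1^{k-4})$ if $k=n+1$.
These partitions have different numbers of odd parts, so the socle is not simple by Theorem~\ref{thm:types}.
\end{proof}

\subsection{Quiver varieties}

Let $\mathfrak L(\alpha,\tla)$ and $\mathfrak M_0(\tla)$ be the Lagrangian and the affine quiver varieties of $\tg$, and put $d_\alpha=2\dim\mathfrak L(\alpha,\tla)$.
By \cite[Theorem~6.1]{KN}, the weight space of weight $\tla-\alpha$ in $\tilde W(\tla)_k$ is $H_{d_\alpha-2k}(\mathfrak L(\alpha,\tla))$, and the Loewy length of $\tilde W(\tla)$ is $\frac12\dim\mathfrak M_0(\tla)+1$.
By \cite[Theorem~C]{N}, the graded character of $W(\la)$ is $\sum_bq^{-\mathrm{Deg}(b)}e^{\wt b}$.
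Here $b$ runs over the crystal $\mathbb B(\la)_{\mathrm{cl}}$ of projected Lakshmibai--Seshadri paths for $\g$, and $\mathrm{Deg}\le0$ is its degree function.
Theorem~\ref{thm:B} now has the following consequence.

\begin{cor}
In type $BCFG$, the Weyl module $W(\la)$ is a graded submodule of $\bigoplus_\alpha H_\bullet(\mathfrak L(\alpha,\tla))$, and its Loewy length is $\frac12\dim\mathfrak M_0(\tla)+1$.
For every $\xi\in P$ we have, coefficientwise,
\[
\sum_{\substack{b\in\mathbb B(\la)_{\mathrm{cl}}\\ \wt b=\xi}}q^{-2\mathrm{Deg}(b)}
\ \le\
\sum_{\alpha\,:\,(\tla-\alpha)|_\h=\xi}\ \sum_k\dim H_k(\mathfrak L(\alpha,\tla))\,q^{d_\alpha-k}.
\]
\end{cor}

\begin{thebibliography}{BCSW}

\bibitem[BGS]{BGS}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BCSW]{BCSW}
R.~Biswal, V.~Chari, P.~Shereen, and J.~Wand, \emph{Macdonald polynomials and level two Demazure modules for affine $\mathfrak{sl}_{n+1}$}, J. Algebra \textbf{575} (2021); arXiv:1910.05848.

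\bibitem[BK]{BK}
R.~Biswal and D.~Kus, \emph{A combinatorial formula for graded multiplicities in excellent filtrations}, Transform. Groups \textbf{26} (2021); arXiv:1712.02667.

\bibitem[CL]{CL}
V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. \textbf{207} (2006), 928--960.

\bibitem[CP]{CP}
V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[CHNT]{CHNT}
F.~Chen, X.~Huang, S.~Niu, and S.~Tan, \emph{Local Weyl modules and skew Howe duality}, arXiv:2606.05831.

\bibitem[F]{F}
G.~Fourier, \emph{Weyl modules and Levi subalgebras}, J. Lie Theory \textbf{24} (2014), 503--527.

\bibitem[FL]{FL}
G.~Fourier and P.~Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007), 566--593.

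\bibitem[GKO]{GKO}
P.~Goddard, A.~Kent, and D.~Olive, \emph{Virasoro algebras and coset space models}, Phys. Lett. B \textbf{152} (1985), 88--92.

\bibitem[J]{J}
A.~Joseph, \emph{Modules with a Demazure flag}, Studies in Lie theory, Progr. Math., vol.~243, Birkh\"auser, 2006, 131--169.

\bibitem[Kac]{Kac}
V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem[KR]{KR}
V.~G. Kac and A.~K. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[KW]{KW}
V.~G. Kac and M.~Wakimoto, \emph{Modular and conformal invariance constraints in representation theory of affine algebras}, Adv. Math. \textbf{70} (1988), 156--236.

\bibitem[KN]{KN}
R.~Kodera and K.~Naoi, \emph{Loewy series of Weyl modules and the Poincar\'e polynomials of quiver varieties}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 477--500. Statement numbers refer to arXiv:1103.4207.

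\bibitem[KRV]{KRV}
M.~S. Kushwaha, K.~N. Raghavan, and S.~Viswanath, \emph{A study of Kostant--Kumar modules via Littelmann paths}, Adv. Math. \textbf{381} (2021); arXiv:1905.05302.

\bibitem[N]{N}
K.~Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. \textbf{229} (2012), 875--934; arXiv:1012.5480.

\bibitem[W]{Weyl}
H.~Weyl, \emph{The classical groups}, second ed., Princeton University Press, 1946.

\end{thebibliography}
\end{document}
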